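\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Spread over purely infinite simple rings]{The spread of linear groups over purely infinite simple rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a finitely generated purely infinite simple ring and let $G$ be the derived subgroup of its unit group, modulo the center. The groups $G$ are infinite simple analogues of $\mathrm{PSL}_n(q)$, much as Thompson's group $V$ is an analogue of the alternating groups. We prove that two non-trivial conjugacy classes of $G$ contain a generating pair if and only if they do not both consist of quadratic elements. In particular, $G$ is $\frac32$-generated and $(2,3)$-generated. We also prove that $G$ has infinite uniform spread in a strong sense which is known to fail for $V$: a single conjugacy class contains a common co-generator for every finite set of non-trivial elements. The results apply to the unit group of the Leavitt algebra $L_{\mathbb F_2}(1,2)$, which is therefore a finitely presented simple Kazhdan group of infinite spread.
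\end{abstract}

\maketitle

\section{Introduction}

An element $y$ of a group $G$ is a \emph{co-generator} of $x\in G$ if $\la x,y\ra=G$, and $G$ is \emph{$\frac32$-generated} if each of its non-trivial elements has a co-generator. Finite simple groups have this property, by a theorem of Guralnick and Kantor \cite{GK}. Burness, Guralnick and Harper \cite{BGH} extended that theorem to all finite groups whose proper quotients are cyclic.

Two invariants refine the property. The \emph{spread} $s(G)$, introduced by Brenner and Wiegold \cite{BW}, is the supremum of the numbers $k$ for which any $k$ non-trivial elements share a co-generator. The \emph{uniform spread} $u(G)\le s(G)$ of Breuer, Guralnick and Kantor \cite{BGK} is defined in the same way, except that the co-generator has to come from a conjugacy class depending only on $k$. If one class serves for all $k$, then $G$ has \emph{strong infinite uniform spread} \cite{BDHH}.

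A $2$-generated infinite simple group need not be $\frac32$-generated, as Barbieri and Zozaya showed \cite{BZ}. The positive results mostly concern Thompson's groups and their relatives. Donoven and Harper \cite{DH} proved that $V$ is $\frac32$-generated, and Bleak, Harper and Skipper \cite{BHS} did the same for $T$. Golan Polak \cite{Go} determined when finitely many elements of $F$ have a common co-generator in a given conjugacy class: apart from the abelianization, the only obstruction is a common fixed point. She also pointed out that Tarski monsters were the only non-cyclic infinite groups known to have infinite spread. Recently Bleak, Donoven, Harper and Hyde \cite{BDHH} proved that every finitely generated simple vigorous group is $(2,3)$-generated and has $u(G)\geq1$. They asked whether $u(G)=\infty$, and showed that $V$ does not have strong infinite uniform spread.

Vigorous groups are infinite counterparts of the alternating groups. In this paper we turn to the counterparts of the groups $\mathrm{PSL}_n(q)$. A unital ring $R\neq0$ is \emph{purely infinite simple} if it is not a division ring and for every $a\neq 0$ there are $b,c\in R$ with $bac=1$ \cite[Theorem 1.6]{AGP}. Throughout the paper, $R$ is a purely infinite simple ring which is finitely generated as a ring, the field $K$ is its center, and
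$$E=[R^\times,R^\times],\qquad G(R)=E/(E\cap K).$$
The group $E$ is finitely generated and perfect, and it spans $R$ additively (Lemma \ref{lem:E}). The quotient $R^\times/E$ is $K_1(R)$ \cite[Theorem 2.4]{AGP}.

The basic examples are the Leavitt algebras $R=L_K(1,d)$, where $K$ is finite and $d\ge2$. They are generated by $s_1,\dots,s_d,t_1,\dots,t_d$ subject to $t_is_j=\delta_{ij}$ and $\sum s_it_i=1$. Khanh and Thanh \cite{KT} proved that here $R^\times/K^\times$ is a finitely presented simple group, so that it equals $G(R)$. For $R=L_{\mathbb F_2}(1,2)$ the group $G(R)=R^\times$ has property (T) by \cite{EJ}, and it is the non-sofic group found by OpenAI (see \cite{FF}). Khanh \cite{Kh} showed that this group is generated by two conjugate elements of order six.

We ask which pairs of conjugacy classes contain a generating pair. Thompson's groups have the fixed point obstruction. Linear groups have a classical obstruction of their own.

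\begin{definition}
An element $x\in R$ is \emph{quadratic} if $1,x,x^2$ are linearly dependent over $K$.
\end{definition}

\begin{lemma}\label{lem:obstruction}
If $x,z\in R^\times$ are quadratic, then $\la x,z\ra$ does not contain $E$.
\end{lemma}

\begin{proof}
Write $x^2=\alpha x+\beta$ and $z^2=\alpha'z+\beta'$. The $K$-algebra $A$ generated by $x$ and $z$ contains their inverses. The element $w=xz+zx-\alpha z-\alpha'x$ commutes with $x$ and $z$, and $A$ is spanned over $K[w]$ by $1,x,z,xz$. If $E\subseteq A$, then $A=R$, so $w\in K$ and $\dim_KR\le4$. This is impossible, because in a finite-dimensional algebra $bac=1$ forces $a$ to be invertible.
\end{proof}

Our main result says that there is no other obstruction.

\begin{theorem}\label{thm:main}
Let $x,g\in R^\times$ be non-central. There is $\sigma\in E$ such that $\la x,g^\sigma\ra\geq E$ if and only if $x$ and $g$ are not both quadratic.

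Moreover, suppose that $g$ is not quadratic, and let $x_1,\dots,x_k$ be units such that $1,x_1,\dots,x_k$ are linearly independent over $K$. Then there is $\sigma\in E$ such that $\la x_i,g^\sigma\ra\ge E$ for all $i$.
\end{theorem}

The elements may have infinite order, and they may be transcendental over $K$. The theorem should be compared with Gerhardt's criterion \cite{Ge} for conjugacy classes of $\SL_n$ over an uncountable algebraically closed field to generate a Zariski dense subgroup. There the obstructions are quadratic pairs and large eigenspaces. Here the second obstruction disappears, and generation is meant in the abstract sense.

We do not know whether linear independence can be weakened to non-centrality for every non-quadratic $g$. Our second theorem shows that it can for a suitable $g$, and this determines the spread.

\begin{theorem}\label{thm:spread}
There is an element $g\in E$ of finite order with the following property. For every finite set $S$ of non-central units of $R$ there is $\sigma\in E$ such that $\la x,g^\sigma\ra\ge E$ for all $x\in S$. In particular, $G(R)$ has strong infinite uniform spread.
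\end{theorem}

\begin{corollary}
For every finite field $K$ and every $d\geq2$, the finitely presented simple group $L_K(1,d)^\times/K^\times$ has strong infinite uniform spread. In particular, some finitely presented infinite simple group with property \textup{(T)} has infinite spread.
\end{corollary}

Theorem \ref{thm:main} also gives the analogue of the theorem of Burness, Guralnick and Harper for the groups between $E$ and $R^\times$.

\begin{corollary}\label{cor:almost}
Let $E\le\Gamma\le R^\times$ and $\bar\Gamma=\Gamma/(\Gamma\cap K)$.
\begin{enumerate}
\item The group $G(R)$ is simple, and it lies in every non-trivial normal subgroup of $\bar\Gamma$.
\item A non-trivial element of $\bar\Gamma$ has a co-generator if and only if its image in the abelianization has one. Hence $\bar\Gamma$ is $\frac32$-generated if and only if all its proper quotients are cyclic.
\item For all $m\ge2$ and $n\ge3$, the group $G(R)$ is generated by an element of order $m$ and an element of order $n$.
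\end{enumerate}
\end{corollary}

\begin{proof}
For every $r$ we have $R\cong R^r\oplus Y$ as right modules, with $Y\ne0$ (see Section \ref{sec:modules}), and even permutation matrices on $R^r$ give elements of $E$. Those of order at least $3$ are not quadratic. Part (3) follows by applying Theorem \ref{thm:main} to even permutations of orders $m$ and $n$.

For (1), let $N\le R^\times$ be normalized by $E$ and contain a non-central element $x$. There is $z\in E$ with $E\le\la x,z\ra\le N\la z\ra$. So $E/(E\cap N)$ is cyclic, and $E\le N$ because $E$ is perfect.

For (2), Lemma \ref{lem:E}(2) shows that every coset of $E$ contains an element which acts on $R^3\oplus Y$ as the direct sum of a $3$-cycle and an automorphism of $Y$. This element is not quadratic, so Theorem \ref{thm:main} applies to it. The last assertion of (2) now follows from (1).
\end{proof}

We claim no novelty for part (1); see \cite{KT,Sc} for work on the structure of these unit groups.

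As in \cite{BHS,Go}, we combine a generation criterion with a way of choosing a conjugate that behaves in a prescribed manner. Both ingredients take a different form in the linear setting. The criterion (Proposition \ref{prop:criterion}) asks for control over a submodule and over a quotient module which overlap. To meet it, we construct a linear map on a free product of algebras, realize its values once as matrix coefficients of the $x_i$ and once as matrix coefficients of $g$, and glue the two realizations together. In Theorem \ref{thm:spread} we also recover commuting elements of coprime orders from their product, a device familiar from the work on vigorous groups \cite{BDHH}.

\section{Preliminaries}

\subsection{Projective modules}\label{sec:modules}

By a \emph{module} we mean a non-zero finitely generated projective right $R$-module, and by a \emph{summand} a non-zero direct summand. Maps act on the left. We write $M$ for the module $R$, so that $R=\End(M)$. An \emph{embedding} is a split injective map. An embedding or a surjection is \emph{proper} if it is not an isomorphism. Finitely many maps $X_j\to X$ with a common target are \emph{independent} if they define a proper embedding $\bigoplus X_j\to X$. Finitely many maps $X\to Y_j$ with a common source are \emph{co-independent} if they define a proper surjection $X\to\bigoplus Y_j$.

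We use the following results of Ara, Goodearl and Pardo \cite[1.5--1.7 and 2.2]{AGP}. Let $X,Y,Z$ be modules.
\begin{enumerate}
\item[(P1)] There is a proper embedding $X\to Y$, and hence a proper surjection $Y\to X$.
\item[(P2)] The isomorphism classes of modules form a group under $\oplus$. In particular, $X\oplus Z\cong Y\oplus Z$ implies $X\cong Y$.
\item[(P3)] If $a\colon X\to Y$ is non-zero, there are $q\colon Z\to X$ and $p\colon Y\to Z$ with $paq=1_Z$.
\end{enumerate}
Here (P3) follows from the definition of a purely infinite simple ring, since $X,Y,Z$ are isomorphic to summands of $M$. The ring $\End(X)$ is Morita equivalent to $R$, so its center is $K$.

\subsection{The groups $E(X)$}

Let $Y$ be a proper summand of a module $X$. The automorphisms of $X$ which are trivial on $Y$ and on $X/Y$ form an abelian group $T(Y)\cong\Hom(X/Y,Y)$. Let $E(X)$ be the normal subgroup of $\GL(X)$ generated by all the groups $T(Y)$. When a decomposition $X=Y\oplus Z$ is given, we regard $\GL(Y)$ as a subgroup of $\GL(X)$ acting trivially on $Z$. The next lemma is standard in substance (compare \cite[Theorem 2.4]{AGP}).

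\begin{lemma}\label{lem:E}
Let $X=Y\oplus Z$ be a decomposition into modules.
\begin{enumerate}
\item $E(X)=\la T(Y),T(Z)\ra$, and the normal closure of $T(Y)$ in $E(X)$ is $E(X)$.
\item $\GL(X)=E(X)\GL(Y)$.
\item $E(X)$ is perfect, equals $[\GL(X),\GL(X)]$, and spans $\End(X)$ additively. In particular, $E=E(M)$.
\item $E(X)$ is finitely generated.
\end{enumerate}
\end{lemma}

\begin{proof}
First observe that for any two proper summands $Y,Y'$ of $X$ there is a map $j\colon Z\to X$ which is independent of the inclusion of $Y$ and also of the inclusion of $Y'$. Indeed, let $a,a'$ be the two quotient maps. By (P3) there are $r,r'\colon R\to X$ such that $ar$ and $a'r'$ are embeddings. If $a'r\neq0$, then (P3) gives $s\in R$ such that $ars$ and $a'rs$ are both embeddings. The case $ar'\ne0$ is symmetric. In the remaining case $a(r+r')$ and $a'(r+r')$ are embeddings. Now compose with a proper embedding $Z\to R$.

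For a decomposition $X=X_1\oplus X_2\oplus X_3$ into modules, put $T_{ij}=1+\Hom(X_j,X_i)$ for $i\neq j$. Every map $X_k\to X_i$ factors through $X_j$ by (P1), so
\begin{equation}\label{eq:comm}
T_{ik}=[T_{ij},T_{jk}]\qquad\text{whenever }\{i,j,k\}=\{1,2,3\}.
\end{equation}

(1) The group $E_Y=\la T(Y),T(Z)\ra$ depends only on $Y$, because $T(Y)$ is transitive on the complements of $Y$. By \eqref{eq:comm}, both $E_{X_1}$ and $E_{X_1\oplus X_2}$ are generated by the six groups $T_{ij}$. So $E_Y=E_{Y'}$ if $Y\subseteq Y'$. In general, with $j$ as above,
$$E_Y=E_{Y\oplus jZ}=E_{jZ}=E_{Y'\oplus jZ}=E_{Y'}.$$
Hence $E_Y=E(X)$. The assertion about the normal closure follows from \eqref{eq:comm} with $X_1=Y$.

(2) If $j,j'\colon Z\to X$ are independent, then a matrix of $\SL_2(\mathbb Z)$ acting on $jZ\oplus j'Z$ gives an element of $E(X)$ taking $j$ to $j'$. Let $u\in\GL(X)$. Applying the first observation to the summands $Z$ and $uZ$, we find $\gamma\in E(X)$ which agrees with $u$ on $Z$. Then $\gamma^{-1}u\in T(Z)\GL(Y)$.

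(3) The group $E(X)$ is perfect by (1) and \eqref{eq:comm}. The commuting groups $\GL(Y)$ and $\GL(Z)$ both map onto $\GL(X)/E(X)$, so this quotient is abelian. The additive span of $E(X)$ is a ring containing $\Hom(Y,Z)$ and $\Hom(Z,Y)$, and these generate $\End(X)$ by (P1).

(4) By (P1) we can choose $X_1\cong X_3$ with $X\cong R^3\oplus X_3$, and then $X_2$ with $X_1\oplus X_2\cong R^3$. By (1) and \eqref{eq:comm}, the group $E(X)$ is generated by $E(X_1\oplus X_2)$ and $E(X_2\oplus X_3)$. Each of them is isomorphic to $E(R^3)$, which is generated by the elementary matrices whose off-diagonal entry is $1$ or a generator of $R$.
\end{proof}

Part (3) and (P3) have the following consequence.
\begin{enumerate}
\item[(P4)] A non-zero additive subgroup of $\Hom(X,Y)$ which is invariant under composition with $E(X)$ and with $E(Y)$ is all of $\Hom(X,Y)$.
\end{enumerate}

\subsection{Choosing matrix coefficients}

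Let $V\subseteq R$ be a $K$-subspace with basis $a_1,\dots,a_d$. A map $q\colon X\to M$ is \emph{$V$-free} if the maps $a_iq$ are independent. A map $p\colon M\to Y$ is \emph{$V$-cofree} if the maps $pa_i$ are co-independent. These notions do not depend on the basis. The next lemma is in the spirit of Amitsur's lemma on locally dependent operators \cite{Am}.

\begin{lemma}\label{lem:free}
For every finite-dimensional subspace $V\subseteq R$ and every module $X$ there is a $V$-free map $X\to M$.
\end{lemma}

\begin{proof}
Call $q\colon X\to M$ \emph{good} for $V$ if the map $V\otimes_KX\to M$, $a\otimes m\mapsto aqm$, is an embedding. Composing with a proper embedding into $X$ turns a good map into a $V$-free map with any prescribed source. So it suffices to find one good map. We use induction on $\dim V$, the case $V=0$ being trivial. Write $V=V_0\oplus Ka$ and let $a_1,\dots,a_d$ be a basis of $V_0$.

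Suppose that some $q\colon X\to M$ is good for $V_0$ and satisfies $aqX\not\subseteq V_0qX$. By (P3), applied to the induced map $X\to M/V_0qX$, the composition of $q$ with a suitable embedding is good for $V$.

Assume that there is no such $q$. Then every $q\colon X\to M$ which is good for $V_0$ satisfies $aq=\sum a_iqc_i$ for unique $c_i\in\End(X)$. The same applies to the restrictions of $q$ to summands, so each $c_i$ preserves every summand of $X$ and commutes with every idempotent. The idempotents generate $\End(X)$, since their differences include all off-diagonal blocks. Hence $c_i\in K$. Fix such a $q$ and put $b=a-\sum c_ia_i$. Then $b\ne0$ and $bq=0$. Choose $r\colon R\to M$ such that $br$ is an embedding, and maps $\lambda_h\colon M\to X$ with $\lambda_ha_iq=\delta_{hi}$.

Any map between modules becomes zero after composition with a suitable embedding on the right and a suitable surjection onto a module on the left. To see this, use (P3) with $Z=R\oplus R$, and take the first inclusion and the second projection. Repeating this finitely many times, we obtain an embedding $j\colon Z\to R$ and a surjection $\pi\colon X\to Y$ such that $\pi\lambda_ha_irj=0$ for all $h,i$. Choose $\iota\colon Z\oplus Z\to X$ such that $\pi\iota$ is an embedding, and put $q'=q\iota+rj\,\mathrm{pr}_2$. Then $\pi\lambda_ha_iq'=\delta_{hi}\pi\iota$, so $q'$ is good for $V_0$. Restriction to the first copy of $Z$ shows that $q'$ has the same scalars $c_i$ as $q$. Thus $bq'=0$. But on the second copy of $Z$ we have $bq'=brj\ne0$, a contradiction.
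\end{proof}

\begin{lemma}\label{lem:coeff}
Let $V\subseteq R$ be a finite-dimensional subspace containing $1$, and let $V^2$ be the span of the products of two elements of $V$. For all modules $X,Y$ and every $K$-linear map $\varphi\colon V^2\to\Hom(X,Y)$, there are a $V$-free map $q\colon X\to M$ and a $V$-cofree map $p\colon M\to Y$ such that $paq=\varphi(a)$ for all $a\in V^2$.
\end{lemma}

\begin{proof}
Let $a_1,\dots,a_d$ be a basis of $V$. By Lemma \ref{lem:free} there are $q\colon X\to M$ and $q'\colon Y^d\oplus R\to M$ such that $(q,q')$ is $V^2$-free. We may therefore define $p$ so that $paq=\varphi(a)$ for $a\in V^2$, and $pa_iq'$ is the projection onto the $i$th copy of $Y$. The map $(pa_i)_i\colon M\to Y^d$ is then surjective, and its kernel contains $q'(R)\neq0$.
\end{proof}

\section{Subgroups of $R^\times$ which contain $E$}

For a subgroup $H\le\GL(M)$ and a summand $P$ of $M$, put $H_P=\{h\in H: hP=P\}$.

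\begin{proposition}\label{prop:criterion}
Let $H\le\GL(M)$ and let $Q\subsetneq P\subsetneq M$ be summands. Suppose that the image of $H_P$ in $\GL(P)$ contains $E(P)$, and that the image of $H_Q$ in $\GL(M/Q)$ contains $E(M/Q)$. Then $H\ge E$.
\end{proposition}

\begin{proof}
Write $P=Q\oplus D$ and $M=P\oplus C$, and identify $M/Q$ with $D\oplus C$. Let $N$, $N'$ and $N^*$ consist of the elements of $H$ which are trivial on $M/P$, on $P$ and on $Q$, respectively. The first two groups are normal in $H_P$, and the third is normal in $H_Q$.

We first show that
\begin{equation}\label{eq:full}
N\text{ induces all of }E(P),\qquad N^*\text{ induces all of }E(M/Q).
\end{equation}
Let $d,d'\in E(D)$. Choose $h\in H_Q$ acting on $M/Q$ as $d\oplus1_C$, and $h'\in H_P$ acting on $P$ as $1_Q\oplus d'$. Both preserve $P$ and $Q$, and $h\in N$, $h'\in N^*$. So $[h,h']$ lies in $N\cap N^*$, and it acts on $P/Q$ as $[d,d']$. Thus some $n\in N\cap N^*$ acts on $P/Q=D$ as an automorphism $d_0\ne1$.

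The image of $N$ in $\GL(P)$ is normalized by $E(P)$. Taking commutators of $n|_P$ with the elements $1+r$, $r\in\Hom(D,Q)$, we see that this image contains all the elements $1+r(d_0-1)$. By (P4) it contains $1+\Hom(D,Q)$, and by Lemma \ref{lem:E}(1) it contains $E(P)$. In the same way, the image of $N^*$ in $\GL(M/Q)$ is normalized by $E(M/Q)$ and contains $1+(d_0-1)r$ for all $r\in\Hom(C,D)$. Hence it contains $E(M/Q)$. This proves \eqref{eq:full}.

Let $c,c'\in E(C)$, and choose elements of $N^*$ acting on $M/Q$ as $1_D\oplus c$ and $1_D\oplus c'$. Their restrictions to $P$ lie in the abelian group $1+\Hom(D,Q)$, so their commutator lies in $N'$. As $E(C)$ is perfect, for each $c\in E(C)$ there is $n_c\in N'$ acting on $M/Q$ as $1_D\oplus c$.

View $H\cap T(P)=N\cap N'$ as a subgroup of $\Hom(C,P)$. Conjugation by $N$ and by the elements $n_c$ shows that it is invariant under $E(P)$ and $E(C)$. It is also non-zero. Indeed, take $h\in H_Q$ acting on $M/Q$ as $1+r$, where $r\colon C\to D$ is an embedding. Then $h\in N$, so $[h,n_c]\in N\cap N'$, and this commutator is non-trivial on $M/Q$ if $c\neq1$. By (P4) we get $T(P)\le H$.

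Together with \eqref{eq:full}, this gives $E(P)\oplus1_C\le H$. So $H$ contains $1+\Hom(D,Q)$ and $1+\Hom(C,Q)$, which generate $T(Q)$. Using \eqref{eq:full} again, we get $1_Q\oplus E(D\oplus C)\le H$. By Lemma \ref{lem:E}(1) and \eqref{eq:comm}, we conclude that $H\ge E$.
\end{proof}

\section{Preliminary lemmas}

The first lemma produces the conjugating element. It is an extension lemma of Witt type.

\begin{lemma}\label{lem:witt}
Let $C,D,X,Y$ be modules with $X\oplus Y\cong M$. Let
$$\iota_0,\iota_1\colon C\to M,\quad \pi_0,\pi_1\colon M\to D,\quad q\colon X\to M,\quad p\colon M\to Y$$
satisfy the following conditions.
\begin{enumerate}
\item $\pi_0\iota_0=\pi_1\iota_1$.
\item The maps $q,\iota_0$ are independent, and $p\iota_1$ is a proper embedding.
\item The maps $p,\pi_1$ are co-independent, and $\pi_0q$ is a proper surjection.
\end{enumerate}
Then there is $\sigma\in\GL(M)$ with $\sigma\iota_0=\iota_1$, $\pi_1\sigma=\pi_0$ and $\sigma qX=\ker p$.
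\end{lemma}

\begin{proof}
Put $\alpha=p\iota_1$ and $\beta=\pi_0q$. The map $\iota_0$ induces a proper embedding $C\to M/qX$. By (P2), its cokernel is isomorphic to that of $\alpha$. So there is a surjection $p_0\colon M\to Y$ with kernel $qX$ such that $p_0\iota_0=\alpha$. Likewise $\pi_1$ restricts to a proper surjection $\ker p\to D$ whose kernel is isomorphic to that of $\beta$. So there is an isomorphism $q_1\colon X\to\ker p$ with $\pi_1q_1=\beta$. Choose $\sigma_0\in\GL(M)$ with $\sigma_0q=q_1$ and $p\sigma_0=p_0$. Then
$$\iota_1-\sigma_0\iota_0=q_1\gamma,\qquad \pi_0-\pi_1\sigma_0=\delta p_0$$
for some $\gamma\colon C\to X$ and $\delta\colon Y\to D$. By (1) we have $\beta\gamma=\pi_1\iota_1-\pi_1\sigma_0\iota_0=\delta\alpha$. Let $\alpha^-$ be a left inverse of $\alpha$ and let $\beta^-$ be a right inverse of $\beta$. The map $\theta=\gamma\alpha^-+\beta^-\delta(1-\alpha\alpha^-)$ satisfies $\theta\alpha=\gamma$ and $\beta\theta=\delta$. Hence $\sigma=(1+q_1\theta p)\sigma_0$ has the required properties.
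\end{proof}

For the rest of this section, fix $x_1,\dots,x_k\in R$ such that $1,x_1,\dots,x_k$ are linearly independent, and fix a non-quadratic $g\in R$. Let $\Lambda$ be the free product over $K$ of $R$ and a copy $K[y]$ of the algebra $K[g]$. Choose a basis of $R$ containing $1,x_1,\dots,x_k$, and take the basis $1,y,y^2,\dots$ of $K[y]$. The members of these bases other than $1$ are called \emph{$x$-letters} and \emph{$y$-letters}. A \emph{word} is a product of letters of alternating kinds. The words, including the empty word $1$, form a basis of $\Lambda$.

The \emph{code} of a word is the sequence of exponents of its $y$-letters. In a code, $1^j$ stands for $j$ consecutive ones. To expand the product of two words whose adjacent letters are of the same kind, one replaces these two letters by a linear combination of single letters and of $1$, and continues with the term in which they have disappeared. The process stops when $y$ meets $y$, because $y^2$ is a letter. This is where we use that $g$ is not quadratic.

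Fix $l\geq1$. For the pairs $\alpha=(i,j)$ with $1\le i\le k$ and $1\le j\le l$, choose integers $n_\alpha,n'_\alpha,m_\alpha,m'_\alpha\ge5$, all distinct, such that all the $n_\alpha,n'_\alpha$ are smaller than all the $m_\beta,m'_\beta$. With $A=x_iy$ and $B=x_iy^2$, define the words
\begin{align*}
u_\alpha&=A^3BA^{n_\alpha}B, & t_\alpha&=A^{m_\alpha}BA^3,\\
u'_\alpha&=yA^3BA^{n'_\alpha}B, & t'_\alpha&=A^{m'_\alpha}BA^3x_i.
\end{align*}
Let $\CC$ be the set of non-empty proper suffixes of the words $u_\alpha,u'_\alpha$, and let $\DD$ be the set of non-empty proper prefixes of the words $t_\alpha,t'_\alpha$. Here $y^2$ counts as a single letter. None of the words $u_\alpha,u'_\alpha$ lies in $\CC$, and none of the words $t_\alpha,t'_\alpha$ lies in $\DD$. Put $\CC^+=\CC\cup\{u_\alpha\}_\alpha$ and $\DD^+=\DD\cup\{t_\alpha\}_\alpha$.

\begin{lemma}\label{lem:tau}
Let $X,Y$ be modules. For each $\alpha$ let $c_\alpha\colon X\to X$ be an embedding and let $d_\alpha\in\GL(Y)$. There is a $K$-linear map $\tau\colon\Lambda\to\Hom(X,Y)$ such that, for all $\alpha,\beta$:
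\begin{enumerate}
\item the maps $\tau(v)$, $v\in\CC^+$, are independent, and the maps $\tau(w)$, $w\in\DD^+$, are co-independent;
\item $\tau(wu_\alpha)=\tau(wu'_\alpha)c_\alpha$ for all $w\in\DD$;
\item $\tau(t'_\alpha v)=d_\alpha\tau(t_\alpha v)$ for all $v\in\CC$;
\item $\tau(t'_\beta u_\alpha)=\tau(t_\beta u'_\alpha)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Below, $n$ denotes one of the numbers $n_\alpha,n'_\alpha$, and $m$ one of the numbers $m_\alpha,m'_\alpha$. Every word of $\CC^+$ ends in $y^2$. The words of $\DD^+$ which end in $y^2$ have code $1^m2$, and no word of $\CC^+$ has such a code. So $\CC^+$ and $\DD^+$ are disjoint, and by (P1) we can define $\tau$ on them so that (1) holds.

Call the words $x_hu'_\alpha$, $t'_\alpha y^2$ and $t_\alpha x_hy^2$, where $1\le h\le k$, \emph{special}. They are distinct and lie outside $\CC^+\cup\DD^+$. Let $\Sigma$ consist of $\CC^+\cup\DD^+$ and the special words, and let $\tau$ vanish on all words outside $\Sigma$. Let $c_\alpha^-$ be a left inverse of $c_\alpha$, and define, in this order,
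\begin{gather*}
\tau(x_hu'_\alpha)=\tau(x_hu_\alpha)c_\alpha^-,\qquad \tau(t'_\alpha y^2)=d_\alpha\tau(t_\alpha y^2),\\
\tau(t_\alpha x_hy^2)=d_\alpha^{-1}\tau(t'_\alpha x_hy^2).
\end{gather*}
This is not circular. The words occurring in $x_hu_\alpha$ have code $1^321^{n_\alpha}2$, and those occurring in $t_\alpha y^2$ have code $1^{m_\alpha}21^2$ followed by at most one digit. None of them is special. The codes occurring in $t'_\alpha x_hy^2$ begin with $1^{m'_\alpha}2$, so no special word of the third type occurs there.

By construction, (2) holds when $w$ has empty code, that is, when $w=x_h$. Similarly (3) holds when $v$ has code $2$, that is, when $v=y^2$ or $v=x_hy^2$. We show that in all the remaining cases of (2)--(4) the expansions of the products contain no word of $\Sigma$, so that both sides vanish. Every word of $\Sigma$ has one of the following codes:
\begin{equation}\label{eq:codes}
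\begin{gathered}
1^j,\qquad 1^j2\ \ (j\le n),\qquad 1^j21^{n_\alpha}2\ \ (j\le3),\qquad 1^j21^{n'_\alpha}2\ \ (j\le4),\\
1^m21^j\ \ (j\le3),\qquad 1^m21^32.
\end{gathered}
\end{equation}

Let $w$ be a word of $\DD$ with non-empty code, or one of the words $t_\beta,t'_\beta$. Let $u$ be $u_\alpha$ or $u'_\alpha$. The code of $u$ is $1^r21^n2$, where $r=3$ or $r=4$ respectively. Each word occurring in $wu$ has a code of the form $\omega\,21^n2$, with $\omega$ as follows.
\begin{itemize}
\item If the code of $w$ is $\kappa1$, then $\omega$ is $\kappa1^{r+1}$ or $\kappa21^{r-1}$.
\item Otherwise the code of $w$ is $1^m2$, and $\omega$ is one of $1^m21^r$, $1^me1^{r-1}$ (for a digit $e$), $1^{m+r-1}$ and $1^{m-1}21^{r-2}$.
\end{itemize}
In no case is $\omega=1^j$ with $j\le r$, so the code is not listed in \eqref{eq:codes}. This proves (2) and (4).

Finally let $v\in\CC$ have code different from $2$, and let $t$ be $t_\alpha$ or $t'_\alpha$, with code $1^m21^3$. Each word occurring in $tv$ has a code of the form $1^m2\,\omega$, with $\omega$ as follows.
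\begin{itemize}
\item If the code of $v$ is $1\kappa$, then $\kappa$ ends in $2$, and $\omega$ is $1^4\kappa$ or $1^22\kappa$.
\item Otherwise the code of $v$ is $21^n2$, and $\omega$ is one of $1^321^n2$, $1^2e1^n2$ (for a digit $e$), $1^{n+2}2$ and $121^{n-1}2$.
\end{itemize}
In each case $\omega$ ends in $2$ and differs from $1^32$. Again the code is not listed in \eqref{eq:codes}, and (3) follows.
\end{proof}

\section{Proof of the main results}

\subsection{Prescribed conjugacy classes}

\begin{proposition}\label{prop:main}
Let $g,x_1,\dots,x_k\in R^\times$. Suppose that $g$ is not quadratic and that $1,x_1,\dots,x_k$ are linearly independent. Then some $E$-conjugate $z$ of $g$ satisfies $\la x_i,z\ra\ge E$ for all $i$.
\end{proposition}

\begin{proof}
Choose modules $X,Y$ with $X\oplus Y\cong M$. By Lemma \ref{lem:E}(4) there are, for some $l$, generators $c_2,\dots,c_l$ of $E(X)$ and generators $d_1,\dots,d_l$ of $E(Y)$. Let $c_1\colon X\to X$ be a proper embedding. For $\alpha=(i,j)$ put $c_\alpha=c_j$ and $d_\alpha=d_j$, and let $\tau$ be given by Lemma \ref{lem:tau}. We realize $\tau$ in two ways.

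Let $I_1$ be the set of words of $\CC$ beginning with a $y$-letter. Let $J_1$ consist of $1$ and the words of $\DD$ ending in a $y$-letter. Apply Lemma \ref{lem:coeff} with $V=\operatorname{span}(1,x_1,\dots,x_k)$, the modules $X^{I_1}$ and $Y^{J_1}$, and $\varphi(a)=(\tau(wav))_{w,v}$. Denote the components of the resulting maps by $q^1_v\colon X\to M$ and $p^1_w\colon M\to Y$, and put $q^1_{x_iv}=x_iq^1_v$ and $p^1_{wx_i}=p^1_wx_i$. This gives an independent family and a co-independent family
$$q^1_v\quad(v\in\CC\cup\{u_\alpha\}_\alpha),\qquad p^1_w\quad(w\in\{1\}\cup\DD\cup\{t'_\alpha\}_\alpha)$$
with $p^1_wq^1_v=\tau(wv)$.

Next let $I_0$ consist of $1$ and the words of $\CC$ beginning with an $x$-letter. Let $J_0$ be the set of words of $\DD$ ending in an $x$-letter. Apply Lemma \ref{lem:coeff} in the same way with $V=\operatorname{span}(1,g,g^2)$ and $\varphi(g^e)=(\tau(wy^ev))_{w,v}$. Put $q^0_{y^ev}=g^eq^0_v$ and $p^0_{wy^e}=p^0_wg^e$ for $e=1,2$. This gives an independent family and a co-independent family
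$$q^0_v\quad(v\in\{1\}\cup\CC\cup\{u'_\alpha\}_\alpha),\qquad p^0_w\quad(w\in\DD\cup\{t_\alpha\}_\alpha)$$
with $p^0_wq^0_v=\tau(wv)$. By adding one more diagonal block to this $\varphi$, we also obtain maps $q_*\colon R\to M$ and $p_*\colon M\to R$ with $p_*q_*=1$ and $p_*q^0_v=0$, $p^0_wq_*=0$ for all these $v,w$.

Define two rows and two columns of maps, in which $v$ runs over $\CC$, $w$ over $\DD$, and $\alpha$ over all pairs:
\begin{align*}
\iota_0&=(q^0_v;\ q^0_{u'_\alpha}c_\alpha), & \pi_0&=(p^0_w;\ d_\alpha p^0_{t_\alpha}),\\
\iota_1&=(q^1_v;\ q^1_{u_\alpha}), & \pi_1&=(p^1_w;\ p^1_{t'_\alpha}).
\end{align*}
Put $q=q^0_1$ and $p=p^1_1$. Parts (2)--(4) of Lemma \ref{lem:tau} give $\pi_0\iota_0=\pi_1\iota_1$. Part (1) shows that $p\iota_1$ is a proper embedding and that $\pi_0q$ is a proper surjection. So Lemma \ref{lem:witt} provides $\sigma\in\GL(M)$ with
\begin{equation}\label{eq:sigma}
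\sigma\iota_0=\iota_1,\qquad \pi_1\sigma=\pi_0,\qquad \sigma qX=\ker p.
\end{equation}
These equations persist if $\sigma$ is multiplied on the right by an element of $\GL(q_*R)$ acting trivially on $\ker p_*$. By Lemma \ref{lem:E}(2) we may therefore assume that $\sigma\in E$.

Let $z=\sigma g\sigma^{-1}$ and $\tilde q=\sigma q$. For a word $v$, let $\bar v\in R$ be its value at $y=z$. Induction on the length, using \eqref{eq:sigma} at each step, gives
$$\bar v\tilde q=q^1_v=\sigma q^0_v\quad(v\in\CC),\qquad p\bar w=p^1_w=p^0_w\sigma^{-1}\quad(w\in\DD).$$
One more step gives
$$\bar u_\alpha\tilde q=q^1_{u_\alpha}=\sigma q^0_{u'_\alpha}c_\alpha=\bar u'_\alpha\tilde qc_\alpha,\qquad p\bar t'_\alpha=p^1_{t'_\alpha}=d_\alpha p^0_{t_\alpha}\sigma^{-1}=d_\alpha p\bar t_\alpha.$$

Fix $i$ and let $H=\la x_i,z\ra$. For $\alpha=(i,j)$ the elements $h_j=(\bar u'_\alpha)^{-1}\bar u_\alpha$ and $f_j=\bar t'_\alpha\bar t_\alpha^{\,-1}$ belong to $H$, and
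$$h_j\tilde q=\tilde qc_j,\qquad pf_j=d_jp.$$
Put $P=\tilde qX=\ker p$ and $Q=h_1P=\tilde qc_1X$. Then $Q\subsetneq P\subsetneq M$ are summands. The elements $h_2,\dots,h_l$ preserve $P$ and induce generators of $E(P)$. The elements $f_j$ preserve $P$ and induce generators of $E(M/P)$. So their conjugates $h_1f_jh_1^{-1}$ preserve $Q$ and induce generators of $E(M/Q)$. By Proposition \ref{prop:criterion} we have $H\ge E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The second assertion is Proposition \ref{prop:main}. In the first, necessity is Lemma \ref{lem:obstruction}. If $g$ is not quadratic, sufficiency is the case $k=1$ of Proposition \ref{prop:main}. If $x$ is not quadratic, interchange $x$ and $g$ and conjugate the resulting subgroup.
\end{proof}

\subsection{Infinite uniform spread}

An arbitrary finite set $S$ need not be linearly independent. We use part of the co-generator to turn the elements of $S$ into linearly independent automorphisms of a summand $P$, and we apply Proposition \ref{prop:main} to $\End(P)$.

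\begin{proof}[Proof of Theorem \ref{thm:spread}]
By (P2) there is a module $O$ such that $O\oplus X\cong X$ for every module $X$. Let $\gamma_1$ and $\gamma_2$ be the companion matrices of the cyclotomic polynomials $\Phi_6$ and $\Phi_{35}$, and let $\gamma_3$ be the permutation matrix of an $11$-cycle. These are integer matrices of determinant $1$ and of sizes $2$, $24$ and $11$. Let
$$g=\gamma_1\oplus\gamma_2\oplus\gamma_3\oplus1\quad\text{on}\quad O^2\oplus O^{24}\oplus O^{11}\oplus M\cong M.$$
Then $g\in E$. Its centralizer contains all automorphisms of the last summand, so by Lemma \ref{lem:E}(2) every conjugate of $g$ in $R^\times$ is an $E$-conjugate. Let $S=\{x_1,\dots,x_k\}$ consist of non-central units.

\medskip\noindent\emph{Step 1: a model.}
Fix a basis $\{1\}\sqcup\EE$ of $R$. Let $\Omega$ be the set of finite strings over the alphabet $\{1,\dots,23\}\times\EE$, and let $L$ be the free left $R$-module on $\Omega$. It has a $K$-basis consisting of the vectors $\omega$ and $a\omega$, with $\omega\in\Omega$ and $a\in\EE$. If $\omega$ has $r$ symbols, we say that $\omega$ has \emph{height} $2r$ and that $a\omega$ has height $2r+1$. The height of a non-zero vector is the largest height of a basis vector occurring in it.

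Let $\eta$ be the $K$-linear automorphism of $L$ which fixes the empty string $\varnothing$ and acts as $\gamma_2$ on each block $a\omega,(1,a)\omega,\dots,(23,a)\omega$. Thus $\eta^e(a\omega)=(e,a)\omega$ for $1\le e\le23$. A non-central element of $R$ raises the height of every vector of even height by exactly one. The maps $\eta^e$, $1\le e\le 23$, do the same for vectors of odd height.

Choose $n\ge1$ and $k$ distinct sequences in $\{1,\dots,23\}^n$. If $(e_1,\dots,e_n)$ is the $i$th sequence, put
$$h_i=x_i\eta^{e_n}x_i\cdots\eta^{e_1}x_i.$$
Choose a finite set $\EE_0\subseteq\EE$ containing all the members of $\EE$ which occur when the factors of the $h_i$ are applied to $\varnothing$ one after another. In particular, $S\subseteq\operatorname{span}(\{1\}\cup\EE_0)$. Let $L_0$ be spanned by the basis vectors of height at most $2n$ which involve only members of $\EE_0$. This space is finite-dimensional and $\eta$-invariant, and it contains all the intermediate vectors in the computation of $h_i\varnothing$. The vector $h_i\varnothing$ has height $2n+1$, and its terms of that height all carry the $i$th sequence. So the vectors $h_i\varnothing$ are linearly independent modulo $L_0$.

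\medskip\noindent\emph{Step 2: the co-generator.}
Let $\Omega_0$ be the set of strings of at most $n$ symbols from $\{1,\dots,23\}\times\EE_0$. Let $V\subseteq R$ be spanned by the elements $a$ and $x^{\pm1}a$, where $a\in\{1\}\cup\EE_0$ and $x\in S$. By Lemma \ref{lem:free} there are maps
$$q_\omega\colon O\to M\ \ (\omega\in\Omega_0),\qquad q'\colon R^2\to M,\qquad q''\colon(L_0\otimes_KO)^{\EE_0}\to M$$
which together form a $V$-free map. Define a proper embedding
$$\theta\colon V\Omega_0\otimes_KO\to M,\qquad a\omega\otimes m\mapsto aq_\omega m.$$
On $L_0\otimes O$ it commutes with the action of each $x\in S$. Put $W=\theta(L_0\otimes O)$ and $D_i=\theta(h_i\varnothing\otimes O)$. By $V$-freeness and Step 1, there is a projection $\varepsilon$ of $M$ onto $W$ with the following properties. It vanishes on each $D_i$, on the image of $aq'$ for all $a\in V$, and on the image of $q''$. For $a\in\EE_0$, the map $\varepsilon aq''$ is the projection onto the coordinate $a$, followed by $\theta$. Put $P=\ker\varepsilon$. Then $P\cong M$, since $W\cong O$. For each $x\in S$ we have:
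\begin{enumerate}
\item[(a)] $\varepsilon xP=W$, because $x$ is not central and so $\varepsilon xq''$ is onto $W$;
\item[(b)] $W+x^{-1}W$ lies in the image of $\theta$, which is a proper summand;
\item[(c)] the images of the embeddings $q'$ and $xq'$ lie in $P$.
\end{enumerate}

Write $W=W_1\oplus W_2$, where $W_1=q_\varnothing O$ and $W_2$ comes from the other basis vectors of $L_0$. Let $g_1$ act as $\gamma_1$ on $W_1\cong O^2$. Let $g_2$ act as $\eta$ on $W_2$, so that $(W_2,g_2)\cong(O^{24},\gamma_2)$. Let $g_3$ act as $\gamma_3\oplus1$ on $P\cong O^{11}\oplus M$. Each of these is extended by the identity on the other two summands of $M=W_1\oplus W_2\oplus P$.

Let $\bar h_i\in\la x_i,g_2\ra$ be obtained from $h_i$ by replacing $\eta$ with $g_2$. Then $\bar h_iW_1=D_i$. The element $s_i=\bar h_ig_1\bar h_i^{-1}$ satisfies $(s_i-1)M\subseteq D_i\subseteq P$, and it is non-trivial on $D_i$. The sum of the $D_i$ is direct and is not all of $P$. Hence $1,s_1|_P,\dots,s_k|_P$ are linearly independent in $\End(P)\cong R$. By Proposition \ref{prop:main} there is an $E(P)$-conjugate $z$ of $g_3$ such that $\la s_i|_P,z|_P\ra\ge E(P)$ for all $i$. The element $y=g_1g_2z$ is conjugate to $g$.

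Fix $x=x_i$ and let $H=\la x,y\ra$. We show that $H\ge E$. The commuting elements $g_1,g_2,z$ have pairwise coprime orders, so they lie in $H$, and therefore so does $s_i$.

\medskip\noindent\emph{Step 3: $H$ contains $E(P)\oplus1_W$.}
The group $\la s_i,z\ra$ is trivial on $M/P$. So for each $\gamma\in E(P)$ it contains an element $h=\left(\begin{smallmatrix}\gamma&c\\0&1\end{smallmatrix}\right)$, written with respect to $M=P\oplus W$. Put $w=g_1g_2$. Then $w^{-1}hwh^{-1}=1+c(w-1)\in H$. The subgroup $H\cap T(P)$ of $\Hom(W,P)$ is closed under right multiplication by $w|_W$. The polynomial $\Phi_6\Phi_{35}$ annihilates $w|_W$ and takes the value $1$ at $1$, so $w|_W-1$ is invertible in $\mathbb Z[w|_W]$. It follows that $1+c\in H$, and hence $\gamma\oplus1\in H$.

\medskip\noindent\emph{Step 4: $H$ contains $T(W)$.}
We identify a vector $v\in M$ with a map $R\to M$. By (b) there is a surjection $(p_1,p_2)\colon M\to R^2$ which vanishes on $W+x^{-1}W$. Let $v\in P\cap\ker p_j$. Then $1+vp_j\in H$ by Step 3. Conjugating by $x$, we get $1+(xv)p'\in H$, where the surjection $p'=p_jx^{-1}$ vanishes on $W$ and on $xv$. By Step 3 we can remove the component of $xv$ in $P$, so $1+(\varepsilon xv)p'\in H$. Conjugating by $E(P)$ and using Lemma \ref{lem:E}(3), we can replace $p'$ by any map $M\to R$ vanishing on $W$. Now $P$ is the sum of its intersections with $\ker p_1$ and $\ker p_2$, so by (a) the vectors $\varepsilon xv$ span $W$. Thus $T(W)\le H$.

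\medskip\noindent\emph{Step 5: $H$ contains $T(P)$.}
Let $\mathfrak m$ be the additive group of maps $f\colon M\to R$ such that $1+vf\varepsilon\in H$ for all $v\in P$. Membership in $\mathfrak m$ depends only on $f|_W$. Conjugation by $g_2$ shows that $\mathfrak mg_2\subseteq\mathfrak m$.

We claim that $\mathfrak mx\subseteq\mathfrak m$. Let $v_1,v_2$ be the components of $q'$. By (c), the vectors $xv_1,xv_2$ freely generate a summand of $P$. So each $f\in\mathfrak m$ is a sum $f_1+f_2$ with $f_j\in\mathfrak m$ and $f_jxv_j=0$; one can take $f_2$ to vanish on $W$. By Step 3 and the definition of $\mathfrak m$ we have $1+(xv_j)f_j\in H$, and hence $1+v_j(f_jx)\in H$. Using Step 3 again, we get $1+v_j(f_jx)\varepsilon\in H$. Conjugating by $E(P)$ and using Lemma \ref{lem:E}(3), we can replace $v_j$ by any vector of $P$. So $f_jx\in\mathfrak m$, which proves the claim.

Identify $V\Omega_0\otimes O$ with its image under $\theta$. Consider the $K$-linear forms $\lambda$ on $L_0$ such that $(\lambda\otimes f)\varepsilon\in\mathfrak m$ for all $f\in\Hom(O,R)$. They form a subspace of the dual of $L_0$, which is the annihilator of a subspace $Z\subseteq L_0$. Since $\mathfrak mg_2\subseteq\mathfrak m$, we have $\eta Z\subseteq Z$. Let $\lambda$ be a linear form on $V\Omega_0$ vanishing on $Z$. Each map $\lambda\otimes f$ extends to $M$, and the extension lies in $\mathfrak m$. Since $\mathfrak mx\subseteq\mathfrak m$, the form $\lambda x$ on $L_0$ also vanishes on $Z$. Hence $xZ\subseteq Z$.

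If $Z\ne0$, take a vector of maximal height in $Z$. By Step 1, either $x$ or $\eta$ raises its height, which is a contradiction. So $Z=0$. This means that $\mathfrak m=\Hom(M,R)$, that is, $T(P)\le H$.

\medskip
By Steps 4 and 5 and Lemma \ref{lem:E}(1), we have $H\ge E$. If $S\subseteq E$, then $H=E$ for every $x\in S$, which gives the assertion about $G(R)$.
\end{proof}

\end{document}
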